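\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Td}{Td}

\title{On the Orbifold Terms in Multiplicity Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiplicities in the quantization of a Hamiltonian action are
Riemann-Roch numbers of reduced spaces, and orbifold singularities of these
spaces contribute periodic terms. We study the inverse problem for circle
actions. For $k\ge2$, let $e(k)$ be the dimension of the locus in the reduced
spaces where the order of the isotropy group is divisible by $k$. We prove
that two such functions $e,e'$ belong to a pair of manifolds with identical
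multiplicities, for all powers of the line bundle, if and only if
$e(2)=e'(2)$. In particular, multiplicities cannot tell whether the reduced
spaces are manifolds. We also show that the terms attached to roots of unity
other than $\pm1$ can be prescribed at will, up to a common integer factor.
All the examples are smooth projective toric varieties.
\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a compact connected symplectic manifold with a
prequantum line bundle $L$. Suppose that the circle acts on $M$ effectively,
with a moment map $J:M\to\R$ coming from a lift of the action to $L$. The
equivariant Riemann-Roch number of $L^m$ is a Laurent polynomial
\[
\chi^{(m)}(s)=\sum_{\mu\in\Z}N^{(m)}(\mu)\,s^\mu ,\qquad m\ge1 .
\]
By the principle that quantization commutes with reduction, due to Guillemin
and Sternberg \cite{GS82}, the multiplicity $N^{(m)}(\mu)$ is a Riemann-Roch
number of the reduced space at $\mu/m$. Meinrenken \cite{M96} and Vergne
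\cite{V96} proved this at regular values, where the reduced space is an
orbifold and the number is given by Kawasaki's formula \cite{K79}. Singular
values were treated by Meinrenken and Sjamaar \cite{MS99}.

It follows that $N^{(m)}(\mu)$ is a quasi-polynomial in $(m,\mu)$ as long as
$\mu/m$ stays in one interval of regular values. It is a polynomial if the
action is free over that interval, and the orbifold strata account for all
the periodic terms. The subject of this paper is the converse. Which periodic
terms occur, and what do they reveal about the strata?

Questions of both kinds have a history. The Ehrhart function of a rational
polytope may have a smaller period than its vertices suggest. This
\emph{period collapse} was studied by McAllister and Woods \cite{MW05} and by
Haase and McAllister \cite{HM08}, and was related to orbifold Riemann-Roch by
Kasprzyk and Wormleighton \cite{KW18}. Beck, Sam and Woods \cite{BSW08}
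showed that it cannot affect the second leading coefficient. On the side of
inverse problems, Charles, Pelayo and V\~u Ng\d{o}c \cite{CPV13} recover a
toric integrable system from the joint spectrum of its quantization, while
Shams, Stanhope and Webb \cite{SSW06} show that the Laplace spectrum of an
orbifold does not determine its isotropy types.

For multiplicities, the answer separates the element $-1$ of the circle from
all other nontrivial elements. The leading contribution of a stratum fixed by
$\zeta$ is its volume divided by a product of factors $1-\zeta^w$. For
$\zeta=-1$ these contributions are positive and cannot cancel. For
$\zeta\ne\pm1$, reversing one normal weight $1$ multiplies the contribution
by $-\zeta$, and the powers of $-\zeta$ add up to zero. The main work is to
build local modifications of a Delzant polytope which create a single
orbifold stratum with prescribed normal weights, and no other. These
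modifications can be performed independently at different vertices, which
turns the problem into linear algebra.

The scope of the paper is limited. It treats circle actions only, and it is a
complement to the theorem of \cite{M96}, not a result of the same weight.

\section{Statement of the result}

For $k\ge2$, consider the connected components $W$ of the fixed point set of
$\Z_k\subset S^1$ on which the circle acts nontrivially. Let
\[
e_M(k)=\max_W\big(\tfrac12\dim W-1\big),
\]
and $e_M(k)=-1$ if there is no such component. This is the largest complex
dimension of the $\Z_k$-stratum of a regular reduced space. The action is
semi-free exactly when $e_M\equiv-1$.

We call a function $e:\{2,3,\dots\}\to\{-1,0,1,\dots\}$ a \emph{profile} if
$e(k)=-1$ for almost all $k$, and $e(k)\le e(k')$ whenever $k'$ divides $k$.
Every $e_M$ is a profile. Put
\[
D(e)=4+\max\{2k+e(k):\ e(k)\ge0\},
\]
the maximum of the empty set being $0$.

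\begin{theo}\label{iso}
Let $e,e'$ be profiles. There exist prequantized Hamiltonian circle manifolds
$M,M'$ with $e_M=e$, $e_{M'}=e'$ and
\[
N_M^{(m)}(\mu)=N_{M'}^{(m)}(\mu)\qquad\text{for all }m\ge1,\ \mu\in\Z
\]
if and only if $e(2)=e'(2)$. In this case $M$ and $M'$ can be taken to be
smooth projective toric varieties with ample line bundles, of any given
complex dimension $\ge\max(D(e),D(e'))$.
\end{theo}

To state the second result we need a normal form for the periodic terms. We
show in Section \ref{residues} that for $\mu/m\notin\Z$,
\begin{equation}\label{normal}
N^{(m)}(\mu)=\sum_{\zeta}\ \sum_{\substack{c\in\Z\\ c<\mu/m<c+k(\zeta)}}
\zeta^{mc-\mu}\,p_{\zeta,c}(m,\mu).
\end{equation}
Here $\zeta$ runs over the roots of unity, $k(\zeta)$ is the order of
$\zeta$, and the $p_{\zeta,c}\in\Q(\zeta)[m,\mu]$ are uniquely determined
polynomials, almost all of them zero. Galois conjugate roots have conjugate
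polynomials, so it is enough to know $p_{k,c}:=p_{\zeta_k,c}$ for
$\zeta_k=e^{2\pi i/k}$. For $k\ge2$ one has $\deg p_{k,c}\le e_M(k)$, where
the zero polynomial has degree $-1$. For $k\ge3$ there is no further
restriction, apart from a common factor.

\begin{theo}\label{univ}
Let $e$ be a profile. For $k\ge3$ and $c\in\Z$ let
$q_{k,c}\in\Q(\zeta_k)[m,\mu]$ be polynomials of degree at most $e(k)$,
almost all zero. In every complex dimension $\ge D(e)$ there is a smooth
projective toric variety $M$, with an ample line bundle and a circle action,
such that $e_M=e$ and
\[
p_{k,c}=r\,q_{k,c}\qquad(k\ge3,\ c\in\Z)
\]
for some positive integer $r$.
\end{theo}

\noindent{\bf Remarks.}
\begin{enumerate}
\item If the multiplicities are polynomial on each interval of regular
values, then all finite stabilizers have odd order (Proposition
\ref{leading}). By Theorem \ref{iso} with $e'\equiv-1$, nothing more can be
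said about the profile, even if the multiplicities are exactly those of a
semi-free action.

\item Some lower bound on the dimension is necessary. A stratum of complex
codimension one in the reduced space has a single normal weight $w$, and
$(1-\zeta^w)^{-1}$ has real part $\frac12$. By Proposition \ref{leading}, the
contributions of such strata never cancel. This is the counterpart of the
result of \cite{BSW08}. We do not claim that $D(e)$ is optimal.

\item We normalize signs by the toric case. If $M$ is defined by a Delzant
lattice polytope $\Delta$ and $J$ is a lattice coordinate $t$, then
$N^{(m)}(\mu)$ is the number of lattice points of $m\Delta$ with $t=\mu$.
\end{enumerate}

\noindent{\bf Example.}
Let $k\ge3$ be odd, and put $d=k+1$, $A=2k+2$ and $\ell=t-kz$. Let $\Delta$
be the set of points
\[
(u,t,z)\in[0,A]^d\times[-d,d]\times[0,1]\quad\text{with}\quad
\sum_iu_i\ge\ell,\qquad\sum_i(A-u_i)\ge-\ell .
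\]
This is a Delzant polytope. The circle with moment map $t$ has stabilizer
$\Z_k$ along two spheres, given by $\ell=0$ and $u=0$ or $u=(A,\dots,A)$.
Thus for $0<t<k$ the reduced space has two orbifold points.

In the slice of $m\Delta$ with given integers $t=\mu$ and $z$, the last two
inequalities remove $\binom{\ell+k}{d}$ lattice points from the cube if
$\ell\ge0$. If $\ell<0$ they remove $\binom{k-\ell}{d}=\binom{\ell}{d}$
points, since $d$ is even. As $\binom{\ell}{d}=0$ for $0\le\ell<k$, summation
over $z$ gives
\[
N^{(m)}(\mu)=(m+1)(mA+1)^d-\sum_{z=-1}^{m}\binom{\mu-kz}{d},
\qquad 0<\mu<km .
\]
This is a polynomial in $(m,\mu)$: the contributions of the two orbifold
points cancel.

\section{The periodic terms}\label{residues}

We start from the fixed point formula of Atiyah, Segal and Singer
\cite{AS68},
\begin{equation}\label{fixed}
\chi^{(m)}(s)=\sum_Fs^{mJ_F}R_F(m,s),\qquad
R_F(m,s)=\int_F\frac{\Td(F)\,e^{m\omega}}{\prod_j(1-s^{w_j}e^{-\xi_j})}.
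\end{equation}
The sum is over the components $F$ of the fixed point set, $J_F\in\Z$ is the
value of $J$ on $F$, and $w_j$ and $\xi_j$ are the weights and Chern roots of
the normal bundle. Weights are positive in the directions in which $J$
increases.

Each $R_F$ is a polynomial in $m$ with coefficients in $\Q(s)$. These
coefficients are regular at $0$ and $\infty$, and their poles are roots of
unity. Expand at $s=0$ and apply the Residue Theorem. For $\mu/m\notin\Z$
this gives
\[
N^{(m)}(\mu)=-\sum_{\zeta}\ \sum_{F:\,J_F<\mu/m}
\Res_{s=\zeta}\,s^{mJ_F-\mu}R_F(m,s)\,\frac{ds}{s}.
\]
Each residue is $\zeta^{mJ_F-\mu}$ times a polynomial in $(m,\mu)$. For
$\zeta$ of order $k$, define $p_{\zeta,c}$ by
\begin{equation}\label{defp}
\zeta^{mc-\mu}p_{\zeta,c}(m,\mu)=
-\sum_{\substack{F:\,J_F\le c\\ J_F\equiv c\bmod k}}
\Res_{s=\zeta}\,s^{mJ_F-\mu}R_F(m,s)\,\frac{ds}{s}.
\end{equation}
Then (\ref{normal}) holds, and the polynomials are compatible with Galois
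conjugation. They are determined by the multiplicities. Indeed, on each cone
$j<\mu/m<j+1$ the exponentials in (\ref{normal}) are distinct characters of
$\Z^2$, and a quasi-polynomial which vanishes on an open cone is zero.

Let $W$ be a component of the fixed point set of $\zeta$. Since $\zeta$ acts
on $L|_W$ by a constant, the numbers $J_F$ with $F\subset W$ lie in one
residue class $c_W$ modulo $k$. Similarly
\[
\kappa_W=\prod_{k\nmid w_j}(1-\zeta^{w_j})^{-1}
\]
does not depend on the choice of $F\subset W$. If the circle acts
nontrivially on $W$, let $f_W=\frac12\dim W-1$, and let $\rho_W(t)\,dt$ be
the push-forward under $J$ of the Liouville measure of $W$.

\begin{prop}\label{leading}
One has $p_{\zeta,c}=\sum_Wp^W_{\zeta,c}$, summed over the components $W$
with $c_W\equiv c$ and $[c,c+k]\subset J(W)$. The polynomial $p^W_{\zeta,c}$
depends only on a neighborhood of $W$. It has degree $f_W$, and its part of
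top degree is
\[
\kappa_W\,m^{f_W}\rho_W(\mu/m),\qquad c<\mu/m<c+k .
\]
In particular, $e_M(2)=\max_c\deg p_{2,c}$.
\end{prop}

\begin{proof}
Let $p^W_{\zeta,c}$ be the part of (\ref{defp}) coming from the $F\subset W$.
Substituting $s=\zeta e^\theta$, we find
\[
p^W_{\zeta,c}=-\sum_{F\subset W,\ J_F\le c}\Res_{\theta=0}\int_F
\frac{e^{m(\omega+\theta J)-\mu\theta}\,\gamma}
{\prod_{k\mid w_j}(\xi_j-w_j\theta)}\,d\theta .
\]
Here $\gamma$ is the equivariant Todd class of $W$ times an equivariant
characteristic class of its normal bundle, and $\gamma$ has constant term
$\kappa_W$. The denominator is the equivariant Euler class of $F$ in $W$.

If $c<\min J(W)$, the sum is empty. If $c\ge\max J(W)$, the Localization
Formula \cite{AB84,BV83} shows that the sum of the integrals is regular at
$\theta=0$, so the residue vanishes. In the remaining cases
$[c,c+k]\subset J(W)$. By homogeneity, only the part of the numerator of
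cohomological degree $2f_W$ contributes. Hence the degree in $(m,\mu)$ is at
most $f_W$, and the part of degree $f_W$ is obtained by replacing $\gamma$
with $\kappa_W$. What results is $\kappa_W$ times the fixed point formula for
the Duistermaat-Heckman density of $(W,m\omega)$ at $\mu$; see
\cite{DH82,GLS88}. This density is positive for $c<\mu/m<c+k$.

For $\zeta=-1$, every $\kappa_W$ is a power of $\frac12$. The top degree
parts therefore cannot cancel.
\end{proof}

This proves that $e(2)=e'(2)$ is necessary in Theorem \ref{iso}.

\section{Cutting corners}

Consider a polyhedron defined by inequalities $y\ge0$, for finitely many
integral affine functions $y$. Those which vanish at a given point are called
\emph{active} there. A compact polyhedron is a Delzant lattice polytope if at
each point the active functions are part of a system of affine lattice
coordinates. We refer to \cite{CLS11} for the standard facts about toric
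varieties used below.

\begin{lemma}\label{Q}
Let $a,b\ge2$ and $n=a+b-1$. There is a polyhedron $Q\subset\R^n$, defined by
$x_i\ge0$ and finitely many inequalities $\langle v,x\rangle\ge h_v$ with
$v\in\Z^n_{>0}$ and $h_v\in\Z$, and there is a lattice point $x^*\in Q$, with
the following properties.
\begin{itemize}
\item[(a)] The active normals at $x^*$ are $n+1$ vectors
$v_1,\dots,v_{n+1}\in\Z^n_{>0}$. Any $n$ of them form a lattice basis, and
$v_1+\dots+v_a=v_{a+1}+\dots+v_{n+1}$.
\item[(b)] At all other points of $Q$, the active normals are part of a
lattice basis.
\end{itemize}
\end{lemma}

\begin{proof}
Take the lattice generated by $v_1,\dots,v_{n+1}$ subject to the stated
relation, and let $\sigma$ be the cone they span. It is strictly convex: there
is a functional with value $b$ on the first $a$ vectors and $a$ on the
others. A proper face omits a vector from each side of the relation, so all
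proper faces are unimodular. The interior of the dual cone contains a lattice
basis. In the corresponding coordinates, all $v_i$ have positive entries.

Put $x^*=(1,\dots,1)$ and start with the polyhedron given by $x\ge0$ and
$\langle v_i,x-x^*\rangle\ge0$. Its normal fan subdivides the positive
orthant. The fan contains $\sigma$ and all proper faces of the orthant.

Now carry out toric desingularization on all cones except $\sigma$. First
perform stellar subdivisions at interior lattice points of the non-simplicial
cones, in order of decreasing dimension. Then lower the multiplicities of the
simplicial cones by further stellar subdivisions. Every new ray lies in the
relative interior of a cone which is neither unimodular nor equal to
$\sigma$. It therefore lies neither in $\sigma$ nor on the boundary of the
orthant. Each subdivision is realized by cutting off the dual face with a
nearby rational hyperplane, and this does not affect $x^*$. A final dilation
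clears the denominators.
\end{proof}

Fix integers $d$ and $H>0$, and let $B=[-H,H]\times[0,1]$, with coordinates
$(t,z)$. We shall modify $\R^d_{\ge0}\times B$ near $\{0\}\times B$. A
\emph{corner} $\Gamma=(f,b,k,c,\beta)$ consists of integers with
\[
f\ge0,\qquad 2\le b\le d-f-1,\qquad 1\le k<H,\qquad 0\le\beta\le f,
\]
and such that either $-H<c<c+k<H$, or $H<c\le H+d+2$. In the second case we
call $\Gamma$ \emph{idle}. There are finitely many corners.

Given $\Gamma$, put $n=d-f$, $a=n+1-b$ and
\[
\ell=t-c-kz .
\]
Fix one polyhedron $Q$ as in Lemma \ref{Q} for each pair $(a,b)$. Let $R$ be a
large integer, and let $Q(\ell)$ be obtained from $RQ$ by moving one facet:
the functions which are active at $Rx^*$ are replaced by
\[
y_1=\langle v_1,x-Rx^*\rangle+\ell,\qquad
y_i=\langle v_i,x-Rx^*\rangle\quad(2\le i\le n+1).
\]
They satisfy
\begin{equation}\label{weights}
t=c+kz+\sum_{i\le a}y_i-\sum_{i>a}y_i .
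\end{equation}
An unsolvable system of linear equations and weak inequalities stays
unsolvable under small changes of its constant terms. We may therefore fix
$R$ so large that for all corners and all $|\ell|\le4H+d+2$, every set of
inequalities which is active at some point of $Q(\ell)$ is also active at
some point of $Q$.

Since the vectors $v$ have positive entries, there is a constant $C$ such
that the corresponding inequalities are strict whenever $x\ge0$ and
$\sum x_i>C$. Fix an integer $\alpha>0$ so large that for all corners,
\[
\lambda(t):=\alpha+\beta t-R\,(x_1^*-x_2^*-\dots-x_n^*)>C
\qquad(|t|\le H).
\]
For $u\in\R^d$ put
\[
x_1=u_1+\dots+u_d-\lambda(t),\qquad x_i=u_i\quad(2\le i\le n),
\]
and define
\[
P_\Gamma=\{(u,t,z)\in\R^d_{\ge0}\times B:\ x\in Q(\ell)\}.
\]
The new inequalities are all strict when $\sum u_i$ is large, so $P_\Gamma$
agrees with $\R^d_{\ge0}\times B$ outside a bounded set. Call a point of
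$P_\Gamma$ \emph{exceptional} if all $y_i$ vanish there, and \emph{ordinary}
otherwise. At an exceptional point $\ell=0$ and $x=Rx^*$. Idle corners have
$\ell<0$, hence no exceptional points.

\begin{lemma}\label{delzant}
At an ordinary point, the functions $t$ and $z$ together with the active
functions not coming from $B$ are part of a system of lattice coordinates. At
an exceptional point one has $|t|<H$, and the same holds with $t$ left out.
\end{lemma}

\begin{proof}
Suppose first that $\sum x_i>C$. Apart from the functions defining $B$, only
$x_1$ and the $u_i$ can be active. Some $u_i$ is positive, because
$\sum u_i\ge\lambda(t)$. Replacing it by $x_1$ in the list $(u,t,z)$ gives the
required coordinates.

Now let $\sum x_i\le C$. The $f+1$ functions $u_1,u_{n+1},\dots,u_d$ have sum
\begin{equation}\label{simplex}
\lambda(t)+x_1-x_2-\dots-x_n>0 .
\end{equation}
Omit a positive one. The other $f$, together with $(x,t,z)$, are lattice
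coordinates. At an ordinary point, the active normals of $Q(\ell)$ are part of
a basis of $\Z^n$, by Lemma \ref{Q} and the choice of $R$. This proves the
first claim. At an exceptional point, $t=c+kz$ lies in $(-H,H)$, and the
active functions of $Q(\ell)$ are exactly the $y_i$. By Lemma \ref{Q}(a) and
(\ref{weights}), we may replace the coordinates $(x,t,z)$ by $(y,z)$.
\end{proof}

Let $\mathcal S$ be a finite list of corners, repetitions allowed. Take a
Delzant lattice polytope $Y\subset\R^d$ with at least as many vertices, for
instance the product of a cube and a Delzant polygon with many sides. Assign a
different vertex to each member $\Gamma$ of $\mathcal S$, and use the active
functions at this vertex as coordinates $u$. Impose the inequalities of all
the $P_\Gamma$ on $Y\times B$. If $Y$ has been dilated sufficiently, the
modified regions are disjoint and do not meet the other facets of $Y$. By
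Lemma \ref{delzant}, the result is a Delzant lattice polytope. Let
$M(\mathcal S)$ be its toric variety, of complex dimension $d+2$, with the
circle action whose moment map is $t$.

\begin{prop}\label{strata}
The extrema $t=\pm H$ of $M(\mathcal S)$ are fixed divisors with normal weights
$\mp1$. Away from them the action is free, except along one submanifold
$W_\Gamma$ for each non-idle $\Gamma$ in $\mathcal S$. This submanifold has
complex dimension $f+1$ and moment image $[c,c+k]$. Its two ends are fixed
copies of $\C P^f$, and all its other points have stabilizer $\Z_k$. Its normal
weights are $1$ and $-1$, with multiplicities $a$ and $b$. For $\zeta\ne1$ in
$\Z_k$,
\[
\kappa_{W_\Gamma}=\frac{(-\zeta)^b}{(1-\zeta)^{d-f+1}},\qquad
\rho_{W_\Gamma}(t)=\frac{(\alpha+\beta t)^f}{k\,f!}.
\]
\end{prop}

\begin{proof}
At an ordinary point with $|t|<H$, the function $t$ is a lattice coordinate
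independent of the active ones, so the action is free. The same is true in the
unmodified part of $Y\times B$. The exceptional points of $\Gamma$ form a face,
and $W_\Gamma$ is the corresponding submanifold. By (\ref{simplex}), this face
fibres over $0\le z\le1$, with fibre a standard $f$-simplex dilated by
$\alpha+\beta t$, where $t=c+kz$. This gives $\rho_{W_\Gamma}$. The stabilizers
and weights are read off from (\ref{weights}), and
$(1-\zeta^{-1})^{-1}=-\zeta/(1-\zeta)$.
\end{proof}

In particular, $e_{M(\mathcal S)}(k')$ is the largest $f$ among the non-idle
corners of $\mathcal S$ with $k'\mid k$.

\section{Counting lattice points}

We say that a set of vectors \emph{positively spans} a rational vector space if
every vector is a combination of them with nonnegative coefficients.

\begin{lemma}\label{span}
Let $0=V_0\subset V_1\subset\dots\subset V_l=V$ be rational vector spaces, and
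let $S$ be a finite family in $V$. Suppose that for each $i$, the members of
$S$ lying in $V_i$ positively span $V_i/V_{i-1}$. Then every $q\in V$ is a
combination of the members of $S$ in which all coefficients are strictly
positive.
\end{lemma}

\begin{proof}
By induction on $i$, the members lying in $V_i$ positively span $V_i$. Apply
this to $q$ minus the sum of all members of $S$.
\end{proof}

We shall use the lemma together with the following observation. If $\zeta^k=1$
and $\zeta\ne-1$, then
\begin{equation}\label{zero}
\sum_{b=2}^{2k+1}(-\zeta)^b=0 .
\end{equation}
From now on $d+2\ge D(e)$. Then for $0\le f\le e(k)$, all values
$2\le b\le2k+1$ are allowed in a corner.

\begin{proof}[Proof of Theorem \ref{univ}]
Choose $H$ larger than all $k$ with $e(k)\ge0$, and such that
$-H<c<c+k<H$ whenever $q_{k,c}\ne0$. Let $V$ be the rational vector space of
all families $(q_{k,c})_{k\ge3}$ supported in this range, with
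$\deg q_{k,c}\le e(k)$. It is graded by the pairs $(k,f)$, where $f$ is the
homogeneous degree. Order these pairs lexicographically to obtain a filtration.

Consider the non-idle corners with $k\ge3$, $f\le e(k)$ and $b\le2k+1$. By
Propositions \ref{leading} and \ref{strata}, each contributes a definite family
$p^\Gamma$ to the polynomials $(p_{k',c'})_{k'\ge3}$ of $M(\mathcal S)$, and
these contributions add up. The family $p^\Gamma$ is supported on the divisors
$k'$ of $k$, and has degree at most $f\le e(k)\le e(k')$. So $p^\Gamma\in V$.
Its leading component has index $(k,f)$. It is concentrated at the given $c$,
where it equals
\[
\frac{(-\zeta_k)^b\,(\alpha m+\beta\mu)^f}{k\,f!\,(1-\zeta_k)^{d-f+1}} .
\]
The powers $(\alpha m+\beta\mu)^f$, $0\le\beta\le f$, are a basis of the
homogeneous polynomials of degree $f$. The numbers $(-\zeta_k)^b$ span
$\Q(\zeta_k)$, and by (\ref{zero}) they span it positively.

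Thus Lemma \ref{span} applies. After clearing denominators, we obtain
$rq=\sum n_\Gamma p^\Gamma$ with positive integers $r$ and $n_\Gamma$. Let
$\mathcal S$ contain $n_\Gamma$ copies of each $\Gamma$. If $e(2)\ge0$, add one
non-idle corner with $k=2$ and $f=e(2)$; it does not change the $p_{k,c}$ with
$k\ge3$. Then $M(\mathcal S)$ has the required polynomials, and its profile is
$e$.
\end{proof}

For Theorem \ref{iso} we must also control the terms with $\zeta=\pm1$. We use
only corners with $\beta=0$. Define the \emph{defect} $\delta_\Gamma(m,\mu)$ as
the number of lattice points with $t=\mu$ which lie in $\R^d_{\ge0}\times mB$
but not in $mP_\Gamma$. Then
\begin{equation}\label{additive}
N^{(m)}_{M(\mathcal S)}(\mu)=(m+1)\,\#(mY\cap\Z^d)
-\sum_{\Gamma\in\mathcal S}\delta_\Gamma(m,\mu),\qquad|\mu|\le mH,
\end{equation}
and the multiplicities vanish for $|\mu|>mH$. It therefore suffices to find
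suitable linear relations between defects.

Since $\beta=0$, the sum (\ref{simplex}) depends on $y$ alone. Hence a
neighborhood of the exceptional face is the product of the segment $0\le z\le1$
with a piece which depends only on $(f,b)$. The contribution of the two ends of
$W_\Gamma$ to (\ref{fixed}) is consequently
\begin{equation}\label{T}
T_\Gamma=s^{mc}\,G_{f,b}(m,s)\,\frac{1-s^{k(m+1)}}{1-s^k},
\end{equation}
where
\[
G_{f,b}=\int_{\C P^f}
\frac{\Td(\C P^f)\,e^{m\omega}}
{\prod_{i\le a}(1-se^{-\xi_i})\prod_{i>a}(1-s^{-1}e^{-\xi_i})}
\]
is independent of $k$ and $c$. Write $[s^\mu]T_\Gamma$ for the coefficients of
the expansion of $T_\Gamma$ at $s=0$.

\begin{lemma}\label{idle}
For non-idle $\Gamma$, the function $\delta_\Gamma+[s^\mu]T_\Gamma$ on
$\{|\mu|\le mH\}$ is a rational combination of defects of idle corners.
\end{lemma}

\begin{proof}
Consider the polytope with the single corner $\Gamma$. Keep $f,b,k$ fixed, and
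let $c$ vary in $(-H,H+d+2]$. For $|t|\le H$ and $t<c$ we have $\ell<0$, so all
points of the slice at height $t$ are ordinary. By Lemma \ref{delzant}, whose
proof also applies to real $c$, these slices are Delzant polytopes. Their normal
fan is locally constant, hence constant on this convex set of parameters. By
Riemann-Roch, their number of lattice points is a polynomial in the support
numbers. Thus
\[
\delta_\Gamma(m,\mu)=\pi(m,\mu,mc)\qquad(|\mu|\le mH,\ \mu<mc),
\]
for a polynomial $\pi$ of degree at most $d+1$ which does not depend on $c$. For
idle corners, this formula covers the whole range $|\mu|\le mH$.

Now let $\Gamma$ be non-idle, and expand (\ref{fixed}) at $s=0$. The maximum
contributes only powers $s^\mu$ with $\mu>mH$. The minimum is a divisor of
weight $1$, so for all $\mu\ge-mH$ it contributes a polynomial in $(m,\mu)$. The
remaining contribution is $T_\Gamma$, which has no terms with $\mu<mc$.
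Comparison on the cone $-mH\le\mu<mc$ identifies the polynomial, and we get
\[
\delta_\Gamma(m,\mu)+[s^\mu]T_\Gamma=\pi(m,\mu,mc)\qquad(|\mu|\le mH).
\]
By Lagrange interpolation in $c$, the right hand side is a rational combination
of the $\pi(m,\mu,mc')$ with $c'=H+1,\dots,H+d+2$.
\end{proof}

Let $U_f$ be the space of functions
\[
\sum_{j=0}^fm^j\,\frac{P_j(s)}{(1-s)^{d+1-j}},\qquad
P_j\in\Q s^2\oplus\dots\oplus\Q s^{d-1-j}.
\]
In other words, the coefficient of $m^j$ has its only pole at $s=1$, of order at
most $d+1-j$, and vanishes to second order at $0$ and at $\infty$.

\begin{lemma}\label{basis}
The $G_{j,b}$ with $0\le j\le f$ and $2\le b\le d-j-1$ form a basis of $U_f$.
\end{lemma}

\begin{proof}
Expand the denominators of $G_{j,b}$ in the Chern roots. The coefficient of
$m^i$ has a pole of order at most $(d-j+1)+(j-i)$ at $s=1$. It vanishes to order
at least $b$ at $0$, and at least $a$ at $\infty$. So $G_{j,b}\in U_j$. Its term
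of top degree in $m$ is
\begin{equation}\label{top}
\frac{(\alpha m)^j}{j!}\,\frac{(-s)^b}{(1-s)^{d+1-j}},
\end{equation}
and these terms form a basis of $U_j/U_{j-1}$.
\end{proof}

The next proposition is the key step. It allows us to exchange isotropy of order
$k$ for isotropy of order $1$ or $2$.

\begin{prop}\label{trade}
Let $3\le k<H$ and $0\le f\le d-2k-2$. Put $k_0=1$ if $k$ is odd, and $k_0=2$ if
$k$ is even. There is a relation
\[
\sum_{j=0}^f\ \sum_{b=2}^{d-j-1}n_{j,b}\,\delta_{(j,b,k,0,0)}
=\sum_{\Gamma'}n_{\Gamma'}\,\delta_{\Gamma'}
\]
with positive integers $n_{j,b}$ and integers $n_{\Gamma'}$, in which each
$\Gamma'$ is either idle or of the form $(j,b,k_0,c,0)$ with $j\le f$.
\end{prop}

\begin{proof}
Let $\Phi=(1-s^k)/(1-s^{k_0})$. This polynomial has degree $k-k_0$, and its
roots are the $k$th roots of unity other than $\pm1$. Reduce modulo $\Phi$:
\[
U_f\longrightarrow\bigoplus_{j=0}^fm^j\,\Q[s]/(\Phi).
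\]
Filter the target by the degree in $m$. By (\ref{top}) and (\ref{zero}), the
images of the $G_{j,b}$ satisfy the hypothesis of Lemma \ref{span}. Taking
$q=0$, we find positive integers $n_{j,b}$ such that
$G=\sum n_{j,b}G_{j,b}$ vanishes at all roots of $\Phi$.

For $0\le i<k/k_0$, put $G_i=s^{ik_0}G/\Phi$. The factor $s^{ik_0}/\Phi$ is
regular at $0$, $1$ and $\infty$, and its simple poles are cancelled by the
zeros of $G$. Hence $G_i\in U_f$. Summing a geometric series, we find
\[
G\,\frac{1-s^{k(m+1)}}{1-s^k}
=\sum_{0\le i<k/k_0}s^{m\,ik_0}\,G_i\,\frac{1-s^{k_0(m+1)}}{1-s^{k_0}} .
\]
By (\ref{T}), the left hand side is $\sum n_{j,b}T_{(j,b,k,0,0)}$. By Lemma
\ref{basis}, the right hand side is a rational combination of the
$T_{(j,b,k_0,ik_0,0)}$ with $j\le f$. Lemma \ref{idle} turns this identity into
a relation between defects, modulo those of idle corners. It remains to clear
the denominators.
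\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Necessity was shown in Section \ref{residues}. Suppose that $e(2)=e'(2)$. Let
$d+2\ge\max(D(e),D(e'))$, and let $H$ exceed every $k$ with $e(k)\ge0$ or
$e'(k)\ge0$. We build two lists $\mathcal S$ and $\mathcal S'$.

For each $k\ge3$ with $e(k)\ge0$, apply Proposition \ref{trade} with $f=e(k)$.
Move the terms with $n_{\Gamma'}<0$ to the left hand side. Then put the corners
on the left into $\mathcal S$ and those on the right into $\mathcal S'$, with
their multiplicities. Do the same for $e'$, with the roles of the two lists
exchanged. Finally, if $e(2)\ge0$, add to both lists the same non-idle corner
with $k=2$ and $f=e(2)$.

The two lists have the same total defect. If we use the same polytope $Y$ for
both, (\ref{additive}) shows that $M(\mathcal S)$ and $M(\mathcal S')$ have the
same multiplicities for all $m$ and $\mu$.

It remains to check the profiles. For $k\ge3$, the non-idle corners of
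$\mathcal S$ with this $k$ have largest $f$ equal to $e(k)$. The corners with
$k=1$, and the idle ones, create no finite stabilizers. The auxiliary corners
with $k=2$ arise from an even $k'\ge4$. They have $f\le e(k')\le e(2)$ or
$f\le e'(k')\le e'(2)=e(2)$. By Proposition \ref{strata}, the profile of
$M(\mathcal S)$ is $e$. In the same way, that of $M(\mathcal S')$ is $e'$.
\end{proof}

\end{document}
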